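\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}

\title{On the Hardy constant of a non-convex quadrilateral:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The Hardy constant of a planar domain $\Omega$ is the largest $c$ such that
\[
\int_{\Omega}|\nabla u|^2dx \geq c\int_{\Omega}\frac{u^2}{\dist(x,\partial\Omega)^2}\,dx\,,
\qquad u\in C^{\infty}_c(\Omega).
\]
Barbatis and Tertikas showed that a non-convex quadrilateral has the same Hardy constant as the
infinite sector determined by its non-convex angle. Their proof treats five types of quadrilaterals
separately. We give a short self-contained proof in which one construction serves for all
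quadrilaterals, and the sign of the interior boundary terms is read off from the direction of a
single vector.
\end{abstract}

\section{Introduction}

The classical inequality of Hardy states that
\begin{equation}\label{hardy}
\int_0^{\infty}u'(t)^2dt\geq\frac14\int_0^{\infty}\frac{u^2}{t^2}\,dt\,,
\qquad u\in C^{\infty}_c(0,\infty),
\end{equation}
and that $1/4$ cannot be increased. For a domain $\Omega\subset\R^2$ the role of $t$ is played by
$d=\dist(\cdot\,,\partial\Omega)$, and the largest $c$ for which
\begin{equation}\label{main}
\int_{\Omega}|\nabla u|^2dx\,dy\geq c\int_{\Omega}\frac{u^2}{d^2}\,dx\,dy\,,
\qquad u\in C^{\infty}_c(\Omega),
\end{equation}
is known as the Hardy constant of $\Omega$. It equals $1/4$ for convex domains. For simply connected
domains it is at least $1/16$ by a theorem of Ancona \cite{an}, a bound which Laptev and Sobolev
\cite{ls} improved under an exterior cone condition.

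Exact values are harder to obtain. Davies \cite{da} reduced the problem for a sector of angle
$\beta$ to an ordinary differential equation, and found that the constant stays equal to $1/4$ up to
a critical angle $\beta_{cr}\cong1.546\pi$ and decreases afterwards. This angle is the solution in
$(\pi,2\pi)$ of
\begin{equation}\label{crit}
\tan\Big(\frac{\beta_{cr}-\pi}{4}\Big)=4\bigg(\frac{\Gamma(\frac34)}{\Gamma(\frac14)}\bigg)^2
=0.4569\ldots\,;
\end{equation}
see \cite{ti,bt1}. We take (\ref{crit}) as the definition of $\beta_{cr}$. Since
$\tan(\pi/8)=0.4142\ldots$, we have $\beta_{cr}>3\pi/2$.

The purpose of this note is to give a new proof of the following result of Barbatis and Tertikas
\cite{bt1}.

\begin{thm}
Let $\Omega$ be a quadrilateral with a non-convex angle $\beta\in(\pi,2\pi)$. Put $c_{\beta}=1/4$ if
$\beta\leq\beta_{cr}$, and for $\beta\geq\beta_{cr}$ let $c_{\beta}$ be the unique solution
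$c\in(0,1/4]$ of
\begin{equation}\label{eq}
\sqrt{c}\,\tan\Big(\sqrt{c}\,\frac{\beta-\pi}{2}\Big)
=2\bigg(\frac{\Gamma(\frac{3+\sqrt{1-4c}}{4})}{\Gamma(\frac{1+\sqrt{1-4c}}{4})}\bigg)^2 .
\end{equation}
Then (\ref{main}) holds with $c=c_{\beta}$, and with no larger constant.
\end{thm}

In \cite{bt1} the quadrilateral is divided according to the nearest side. The solution of Davies'
equation is used near the two sides that form the angle $\beta$, a power of $d$ is used near the
other two, and integration by parts leaves terms on the dividing curves which must be shown to be
non-negative. For these two functions the sign can be wrong when an angle adjacent to $\beta$ is
close to $\pi$; the threshold is computed in the sequel \cite{bt2}, where the method is applied to
other domains. Obtuse adjacent angles are handled in \cite{bt1} by means of a third function, a
second polar coordinate system and several comparison arguments for a Riccati equation. In all, five
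types of quadrilaterals are examined. This is also the proof described in the survey \cite{ba}, and
we know of no other.

We keep from \cite{bt1} the division by the nearest side, the integration by parts and the first two
functions. There are two new points. First, for $\beta<\beta_{cr}$ the sector leaves some room, and
we use it to replace the logarithmic gradient of Davies' solution by a convex combination of two
vector fields, with a weight $\lambda$ depending only on $\beta$. Second, we observe that the term on
a dividing curve has the right sign as soon as a certain vector points between $\nabla d$ and the
bisector of the sector. This condition concerns the sector alone, and our field satisfies it. As a
result we never need to know how the dividing curves are arranged or how large the other three angles
are.

The remaining tools are classical. Lower bounds by vector fields, which need not be gradients, go
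back at least to Hersch \cite{her}; see \cite{bft} for their use in Hardy inequalities. Taking convex
combinations of such fields is the familiar device of taking geometric means of positive solutions.
Finally, in place of the hypergeometric functions of \cite{bt1} we use the representation of
eigenfunctions of the hyperbolic Laplacian by powers of the Poisson kernel \cite{hel}. What we need
of these tools is proved below.

Section \ref{sec:aux} contains the construction of the vector field on the sector, and Section
\ref{sec:proof} the proof of the Theorem.

\section{Auxiliary estimates}
\label{sec:aux}

For $0<c\leq1/4$ let $\alpha=(1+\sqrt{1-4c})/2$, so that $\alpha(1-\alpha)=c$ and
$\sqrt c\leq1/2\leq\alpha$. The right-hand side of (\ref{eq}) is then
\[
m(\alpha):=2\bigg(\frac{\Gamma(\frac{\alpha+1}{2})}{\Gamma(\frac{\alpha}{2})}\bigg)^2 .
\]

\begin{lemma}\label{lem:const}
For $\beta_{cr}\leq\beta<2\pi$ equation (\ref{eq}) has exactly one solution in $(0,1/4]$, and this
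equals $1/4$ if and only if $\beta=\beta_{cr}$. Moreover, for every $\beta\in(\pi,2\pi)$ and
$c=c_{\beta}$, the number $\lambda$ defined by
\begin{equation}\label{lambda}
\lambda\,m(\alpha)=\sqrt c\,\tan\Big(\sqrt c\,\frac{\beta-\pi}{2}\Big)
\end{equation}
satisfies
\begin{equation}\label{lambda2}
0<\lambda\leq1\,,\qquad \frac{\lambda\pi}{4}\leq\frac{\beta-\pi}{2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of (\ref{eq}) is strictly increasing in $c$ and tends to $0$ with $c$. The
right-hand side is positive and decreasing in $c$, because the convexity of $\log\Gamma$ makes $m$
increasing. By (\ref{crit}), at $c=1/4$ the left-hand side minus the right-hand side has the sign of
$\beta-\beta_{cr}$. This proves the first assertion.

If $\beta\geq\beta_{cr}$ then $\lambda=1$. If $\beta<\beta_{cr}$ then, by the convexity of the
tangent,
\[
\lambda=\frac{\tan\frac{\beta-\pi}{4}}{\tan\frac{\beta_{cr}-\pi}{4}}
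\leq\frac{\beta-\pi}{\beta_{cr}-\pi}\,.
\]
In both cases (\ref{lambda2}) follows, since $\beta_{cr}-\pi>\pi/2$.
\end{proof}

From here on $\beta\in(\pi,2\pi)$ is fixed, $c=c_{\beta}$, and $\alpha,\lambda$ are as above. We use
polar coordinates $(r,\theta)$, put $e_r=(\cos\theta,\sin\theta)$ and
$e_{\theta}=(-\sin\theta,\cos\theta)$, and write $\arg v\in[0,2\pi)$ for the polar angle of a vector
$v\neq0$. Define
\begin{equation}\label{psi}
\psi(\theta)=\int_{\R}\Big(\frac{\sin\theta}{\cosh t+\cos\theta}\Big)^{\alpha}dt\,,\qquad
g(\theta)=\frac{\psi'(\theta)}{\psi(\theta)}\sin\theta\,,\qquad 0<\theta<\pi .
\end{equation}

\begin{lemma}\label{lem:psi}
As a function on the half-plane $y>0$, $\psi$ satisfies $-\Delta\psi=c\,\psi/y^2$. Moreover
$0\leq g\leq\alpha$ on $(0,\pi/2]$, and $g(\pi/2)=m(\alpha)$.
\end{lemma}

\begin{proof}
With $z=x+iy$, the Poisson kernel
\[
P_t=-\operatorname{Im}\frac{2e^t}{z+e^t}=\frac{2e^ty}{|z+e^t|^2}
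=\frac{\sin\theta}{\cosh(t-\log r)+\cos\theta}
\]
is harmonic, and $|\nabla P_t|=2e^t/|z+e^t|^2=P_t/y$. Therefore
\[
-\Delta P_t^{\alpha}=\frac{c}{y^2}\,P_t^{\alpha}\,,\qquad
|\nabla P_t^{\alpha}|=\frac{\alpha}{y}\,P_t^{\alpha}\,.
\]
Now $\psi=\int_{\R}P_t^{\alpha}dt$, and we may differentiate under the integral, since
$P_t^{\alpha}$ and its derivatives are $O(e^{-\alpha|t|})$ locally uniformly in the half-plane. This
gives the equation for $\psi$, and also $|\nabla\psi|\leq\alpha\psi/y$, that is $|g|\leq\alpha$. On
$(0,\pi/2]$ the integrand in (\ref{psi}) increases with $\theta$, so $g\geq0$ there. Finally, the
beta integral $\int_{\R}(\cosh t)^{-s}dt=\sqrt{\pi}\,\Gamma(\frac s2)/\Gamma(\frac{s+1}{2})$ yields
\[
g\Big(\frac{\pi}{2}\Big)=\frac{\alpha\int_{\R}(\cosh t)^{-\alpha-1}dt}{\int_{\R}(\cosh t)^{-\alpha}dt}
=\frac{\alpha\,\Gamma(\frac{\alpha+1}{2})^2}{\Gamma(\frac{\alpha}{2}+1)\,\Gamma(\frac{\alpha}{2})}
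=m(\alpha).\qedhere
\]
\end{proof}

Let $\Lambda=\{r>0,\ 0<\theta<\beta\}$, let $d_0$ be the distance to $\partial\Lambda$, and set
\[
I=\Big[\frac{\pi}{2}\,,\ \beta-\frac{\pi}{2}\Big].
\]
The rays $\theta=\pi/2$ and $\theta=\beta-\pi/2$ cut $\Lambda$ into three subsectors. We have $d_0=y$
in the first and $d_0=r$ in the second, while the third is the mirror image of the first in the
bisector $\theta=\beta/2$. Thus $n_0:=\nabla d_0$ is a continuous unit vector field on $\Lambda$, and
$\arg n_0\in I$.

We now define our vector field. With $f(\theta)=\sqrt c\,\tan\big(\sqrt c\,(\frac{\beta}{2}-\theta)\big)$,
let
\begin{equation}\label{field}
X_0=\begin{cases}
\displaystyle \lambda\,\frac{\nabla\psi}{\psi}+(1-\lambda)\,\alpha\,\frac{\nabla y}{y}\,,
 & 0<\theta<\frac{\pi}{2},\\[0.35cm]
\displaystyle \frac{f(\theta)}{r}\,e_{\theta}\,, & \frac{\pi}{2}<\theta<\beta-\frac{\pi}{2},
\end{cases}
\end{equation}
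and extend $X_0$ to the third subsector by reflection in the bisector. Since $f$ is odd about
$\beta/2$, the whole field is symmetric under this reflection. For any vector field $X$ we write
\[
R[X]=-\diver X-|X|^2 .
\]
Note that $R$ is concave in $X$, and that $R[\nabla\phi/\phi]=-\Delta\phi/\phi$ for $\phi>0$.

\begin{lemma}\label{lem:field}
{\rm (i)} In each of the three subsectors $R[X_0]\geq c/d_0^2$. The normal component of $X_0$ is
continuous across the two rays that separate them.

{\rm (ii)} If $n$ is a unit vector with $\arg n\notin I$, then in each of the three subsectors
\begin{equation}\label{key}
(d_0X_0-\alpha n)\cdot(n_0-n)\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $\theta\leq\beta/2$.

(i) In the first subsector $R[\nabla\psi/\psi]=R[\alpha\nabla y/y]=c/y^2$, so $R[X_0]\geq c/y^2$ by
concavity. In the second $R[X_0]=(-f'-f^2)/r^2=c/r^2$. On the ray $\theta=\pi/2$ the two limits of
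$X_0\cdot e_{\theta}$ are $\lambda m(\alpha)/r$ and $f(\pi/2)/r$, and they agree by (\ref{lambda}).

(ii) Put $W=d_0X_0+\alpha n_0$. Since $(n_0+n)\cdot(n_0-n)=0$, inequality (\ref{key}) says that
$W\cdot n_0\geq W\cdot n$. We claim that $W$ points between $n_0$ and the bisector:
\begin{equation}\label{between}
\arg n_0\leq\arg W\leq\frac{\beta}{2}\,.
\end{equation}
This suffices. Indeed, the angle between $W$ and $n_0$ is then at most $\arg W-\pi/2$. The angle
between $W$ and $n$ is at least $\arg W-\pi/2$, because $\arg n\notin I$, while $\arg W$ lies in $I$
and is no farther from the endpoint $\pi/2$ than from the other endpoint.

For $\pi/2<\theta\leq\beta/2$ we have $n_0=e_r$ and $W=\alpha e_r+fe_{\theta}$. As
$\sqrt c\leq\alpha<1$, we have $0\leq f/\alpha\leq\tan(\frac{\beta}{2}-\theta)$, which is
(\ref{between}).

For $0<\theta<\pi/2$ we have $n_0=(0,1)$ and
\[
W=\big(-\lambda g\sin\theta\,,\ (2-\lambda)\alpha+\lambda g\cos\theta\big).
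\]
Using in turn $0\leq g\leq\alpha$, the bound $\arctan s\geq\pi s/4$ on $[0,1]$, and (\ref{lambda2}),
we obtain
\[
0\leq\arg W-\frac{\pi}{2}\leq\arctan\frac{\lambda}{2-\lambda}
=\frac{\pi}{4}-\arctan(1-\lambda)\leq\frac{\lambda\pi}{4}\leq\frac{\beta-\pi}{2}\,,
\]
which is again (\ref{between}).
\end{proof}

\section{Proof of the Theorem}
\label{sec:proof}

We first record the usual integration by parts. All functions are taken to be real-valued.

\begin{lemma}\label{lem:parts}
Let $U$ be a bounded open set with piecewise smooth boundary and outer unit normal $\nu$. If
$u\in C^{\infty}_c(\R^2)$ and $X$ is a $C^1$ vector field near $\overline U\cap\operatorname{supp}u$,
then
\[
\int_U|\nabla u|^2dx\,dy\geq\int_UR[X]\,u^2dx\,dy+\int_{\partial U}u^2X\cdot\nu\,dS .
\]
\end{lemma}

\begin{proof}
Integrate the identity $|\nabla u|^2-R[X]\,u^2-\diver(u^2X)=|\nabla u-uX|^2$.
\end{proof}

Let $\Omega$ have vertices $O,A,B,C$, where the non-convex vertex $O$ is the origin, $A$ lies on the
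ray $\theta=0$ and $C$ on the ray $\theta=\beta$. Then $O$ is an interior point of the triangle
$ABC$. Let $d_1$ and $d_2$ be the signed distances to the lines $AB$ and $BC$, taken positive at $O$.
Their gradients $n_1$ and $n_2$ are distinct constant unit vectors. The ray $OB$ splits $\Lambda$ into
two convex sectors, from which these lines cut off the triangles $OAB$ and $OBC$. Hence
\[
\Omega=\Lambda\cap\{d_1>0\}\cap\{d_2>0\}\,,\qquad d=\min\{d_0,d_1,d_2\}\ \mbox{ in }\Omega .
\]
The only further property of the quadrilateral that we need is
\begin{equation}\label{normals}
\arg n_1\notin I\,,\qquad \arg n_2\notin I .
\end{equation}
To see this, note that a vector $n$ with $\arg n\in I$ satisfies $n\cdot A\leq0$ and $n\cdot C\leq0$.
On the other hand, since $O$ is inside the triangle $ABC$,
\[
n_1\cdot C=d_1(C)-d_1(O)>0\,,\qquad n_2\cdot A=d_2(A)-d_2(O)>0 .
\]

\begin{proof}[\textbf{Proof of the Theorem: the inequality}]
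For $i=0,1,2$ let $\Omega_i$ be the part of $\Omega$ where $d_i$ is strictly smaller than the other
two distances. By (\ref{normals}) the gradients $n_0,n_1,n_2$ are pairwise distinct at every point.
So these three sets cover $\Omega$ up to finitely many line segments and parabolic arcs. On
$\Gamma_{ij}=\Omega\cap\partial\Omega_i\cap\partial\Omega_j$ we have $d_i=d_j=d$, and the unit normal
pointing out of $\Omega_i$ is $(n_i-n_j)/|n_i-n_j|$.

Let $u\in C^{\infty}_c(\Omega)$. For $j=1,2$ we apply Lemma \ref{lem:parts} on $\Omega_j$ with
$X_j=\alpha n_j/d_j$, for which $R[X_j]=c/d_j^2$. We also apply it with $X_0$ on the intersection of
$\Omega_0$ with each of the three subsectors, and we add the five inequalities. There is no
contribution from $\partial\Omega$, and by Lemma \ref{lem:field}\,(i) the contributions from the two
rays cancel. We are left with
\[
\int_{\Omega}|\nabla u|^2dx\,dy\geq c\int_{\Omega}\frac{u^2}{d^2}\,dx\,dy
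+\sum_{i<j}\int_{\Gamma_{ij}}\frac{(X_i-X_j)\cdot(n_i-n_j)}{|n_i-n_j|}\,u^2\,dS .
\]
On $\Gamma_{12}$ the numerator is $\alpha|n_1-n_2|^2/d\geq0$. On $\Gamma_{0j}$ it is
$(d_0X_0-\alpha n_j)\cdot(n_0-n_j)/d$, which is non-negative by (\ref{normals}) and Lemma
\ref{lem:field}\,(ii). This proves (\ref{main}) with $c=c_{\beta}$.
\end{proof}

That the constant cannot be improved is a consequence of the work of Davies \cite{da} on the sector.
We include the argument for completeness.

\begin{proof}[\textbf{Proof of the Theorem: sharpness}]
Suppose that (\ref{main}) holds with a constant $c'>0$. Near $O$ the domains $\Omega$ and $\Lambda$
coincide and $d=d_0$, so by scaling the same inequality holds on $\Lambda$. We apply it to
$u=\chi(\varepsilon\log r)\,w(\theta)$, where $0\not\equiv\chi\in C^{\infty}_c(\R)$ and
$w\in C^{\infty}_c(0,\beta)$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{oned}
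\int_0^{\beta}(w')^2d\theta\geq c'\int_0^{\beta}Vw^2d\theta\,,\qquad V(\theta):=\frac{r^2}{d_0^2}\,,
\end{equation}
and by density and Fatou's lemma (\ref{oned}) extends to $w\in H^1_0(0,\beta)$. Since
$V\geq\theta^{-2}$ on $(0,\pi/2)$, the sharpness and scale invariance of (\ref{hardy}) imply
$c'\leq1/4$. This settles the case $\beta\leq\beta_{cr}$.

Let $\beta>\beta_{cr}$, so that $\lambda=1$ and $\alpha>1/2$. Let $w$ be the function, symmetric
about $\beta/2$, given by
\[
w=\frac{\psi(\theta)}{\psi(\frac{\pi}{2})}\quad\mbox{on }\Big(0,\frac{\pi}{2}\Big],\qquad
w=\frac{\cos\big(\sqrt c\,(\frac{\beta}{2}-\theta)\big)}{\cos\big(\sqrt c\,\frac{\beta-\pi}{2}\big)}
\quad\mbox{on }I .
\]
By Lemma \ref{lem:psi} and (\ref{lambda}), $w$ is of class $C^1$ and solves $-w''=cVw$ in
$(0,\beta)$. As $\theta\to0$ we have $w=O(\theta^{\alpha})$ by (\ref{psi}), and
$w'=O(\theta^{\alpha-1})$ because $g$ is bounded. Hence $w\in H^1_0(0,\beta)$ and $ww'\to0$ at both
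endpoints. Integration by parts gives $\int_0^{\beta}(w')^2d\theta=c\int_0^{\beta}Vw^2d\theta$, and
(\ref{oned}) shows that $c'\leq c=c_{\beta}$.
\end{proof}

\noindent
{\em Note.} The number of sides played no role. The same proof shows that $c_{\beta}$ is the Hardy
constant of any polygon $\Lambda\cap H_1\cap\dots\cap H_k$, where the $H_j$ are open half-planes
containing $O$ whose inner unit normals $n_j$ satisfy $\arg n_j\notin I$.

\end{document}
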